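\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Risk-Robust Selling in a Monopoly:\\ Tight Bounds on the Price of Hidden Risk Attitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopolist sells one good through a menu of lotteries to a risk-averse buyer whose value lies in $[1,H]$. She knows the distribution of the value but not the buyer's risk attitude. We determine the factor by which her revenue must fall short of the revenue of a seller who knows that attitude. For Yaari's dual utility and a monotone non-crossing family of distortions, Chawla, Goldner, Miller and Pountourakis (2018) obtained the factor $O(\log\log H)$, which left open whether a constant is possible. We show that it is not: their bound is tight, even for a regular value distribution. If the distortions are only ordered pointwise, or not ordered at all, the optimal factor is $(\frac12+o(1))\ln H$. For power distortions it is $\Theta(\log\log H/\log\log\log H)$, attained by a menu that uses entry fees to screen risk attitudes. For an expected-utility buyer with an unknown concave utility function it is $\Theta(\sqrt{\log H})$. All lower bounds allow randomized menus, random payments, and payments by buyers who do not receive the good. The proofs rest on a decomposition of revenue into layers, resembling one in the theory of optimal insurance with dual utilities.
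\end{abstract}

\section{Introduction}

When the buyer of a single good is risk neutral, the seller can do no better than to post a price (\citealp{Myerson}; \citealp{RZ}). This conclusion does not survive risk aversion. \citet{Matthews} and \citet{MR} showed that the seller then profits from offering uncertain terms to buyers with low values, because buyers with high values pay to avoid the uncertainty. \citet{FHH} showed that the gain can be an arbitrarily large factor. \citet{GMSZ22} derived optimal auctions for a class of preferences that includes the dual utility of \citet{Yaari}.

These optimal mechanisms are tuned to the buyer's risk attitude, which a seller rarely knows. One response, due to \citet{DP}, is to insure the buyer so that his attitude becomes irrelevant. This preserves the risk-neutral revenue and forgoes the additional gain. A more demanding goal is a \emph{risk-robust} mechanism: a single mechanism that comes close, for every attitude in a given family, to the optimal revenue for that attitude. When it is the seller whose risk aversion is unknown, constant-factor guarantees of this kind were obtained by \citet{SY}.

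The problem for a risk-averse buyer was formulated by \citet{CGMP}. Their buyer has dual utility with a convex distortion function. They showed that menus of two-outcome lotteries are optimal for a known distortion, that nearly all surplus can be extracted from a sufficiently risk-averse buyer, and that a posted price is a constant-factor approximation when risk aversion is suitably bounded. Without such a bound, a posted price guarantees only the factor $1+\ln H$ for values in $[1,H]$. They improved this to $O(\log\log H)$ for families of distortions that satisfy a strong ordering condition, called monotone non-crossing. They also ruled out a constant factor in a dynamic model, for deterministic mechanisms. \citet{LMP} later studied risk robustness with several goods under prospect theory.

This left the basic static question open. Is there always a mechanism that earns a constant fraction of the optimal revenue for every risk attitude in the family, and if not, what is the right factor? We know of no earlier lower bound for general static mechanisms that grows with $H$. Nor do we know of a guarantee better than that of a posted price for unrestricted distortions or unrestricted concave utilities.

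Our approach has a parallel in insurance. \citet{GLS} study a monopolistic insurer whose customer has a hidden distortion drawn from an ordered family. They cut each contract into layers, as \citet{GMSZ23} do for hidden loss distributions. Dual utility and profit then become sums over layers, and the screening problem can be analyzed one layer at a time. In this paper, we also use layers, for the sale of a good. Slicing the payoff of a lottery controls arbitrary random payments. Slicing the payment schedule then bounds the revenue of any menu by a sum with one term for each scale of values, and this bound is tight up to a constant. The remaining work is to show that different risk attitudes need incompatible placements of the layers.

We obtain matching upper and lower bounds on the best risk-robust factor in four settings.

\begin{center}
\begin{tabular}{lll}
\toprule
Risk attitudes & Earlier guarantee & Optimal factor\\
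\midrule
Monotone non-crossing distortions & $O(\log\log H)$ & $\Theta(\log\log H)$\\
Non-crossing, or all, convex distortions & $1+\ln H$ & $(\frac12+o(1))\ln H$\\
Power distortions & $O(\log\log H)$ & $\Theta(\log\log H/\log\log\log H)$\\
Concave expected utilities & $1+\ln H$ & $\Theta(\sqrt{\log H})$\\
\bottomrule
\end{tabular}
\end{center}

\noindent The upper bound in the first row is due to \citet{CGMP}. Our contribution consists of the four lower bounds and the other three upper bounds. In particular, no constant factor is possible even for the one-parameter family of power distortions.

Section \ref{sec:market} sets out the model, and Section \ref{sec:layers} develops the layer decomposition. Section \ref{sec:dual} solves the problem for dual utilities and Section \ref{sec:eu} for expected utility. Section \ref{sec:conc} concludes. The Appendix contains the proofs.

\section{The Market}\label{sec:market}

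\subsection{Setup}

A risk-neutral seller owns one good. The buyer's private value $v$ has a known distribution $F$ on $[1,H]$. Write $\Fb(p)=\p(v\ge p)$, and let $R=\max_p p\Fb(p)$ be the best posted-price revenue. Since $\Fb(p)\le R/p$ and $R\ge1$, we have $\E[v]\le R(1+\ln H)$. Equality holds, with $R=1$, for the \emph{equal-revenue distribution} $\Fb(p)=1/p$ on $[1,H]$. We call $F$ \emph{regular} if it has a density $f$ on $[1,H)$ for which $v-\Fb(v)/f(v)$ is non-decreasing. An atom at $H$ is allowed.

A \emph{lottery} is a pair $\ell=(X,P)$ of jointly distributed random variables. Here $X\in\{0,1\}$ indicates whether the buyer receives the good, and $P\ge0$ is a bounded payment. We write $x(\ell)=\E[X]$ and $\pi(\ell)=\E[P]$. The \emph{null lottery} is $(0,0)$. The \emph{binary lottery} $[x,p]$ has $\E[X]=x$ and $P=pX$.

\begin{definition}
A distortion is a continuous, strictly increasing and convex function $g:[0,1]\to[0,1]$ with $g(0)=0$ and $g(1)=1$. The set of all distortions is denoted by $\cD$.
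\end{definition}

A buyer with value $v$ and distortion $g$ assigns to $\ell$ the dual utility of his payoff $Z=vX-P$:
\begin{equation}\label{eq:DU}
U_g(v,\ell)=\int_0^\infty g\big(\p(Z>t)\big)\dd t+\int_{-\infty}^0\big[g\big(\p(Z>t)\big)-1\big]\dd t .
\end{equation}
For instance, $U_g(v,[x,p])=g(x)(v-p)$ when $p\le v$. As a functional of $Z$, the right side of \eqref{eq:DU} is positively homogeneous and translation invariant. Since $g$ is convex, it is also superadditive \citep[Chapter 6]{Denneberg}. Clearly $h\le g$ implies $U_h\le U_g$.

\subsection{Hidden Risk Attitudes}

The seller knows only that $g$ belongs to a family $\cG\subseteq\cD$. The following two orderings are those of \citet{CGMP}. The first is also the ordering of types in \citet{GLS}.

\begin{definition}
A family $\cG$ is non-crossing if any two of its members are ordered pointwise. It is monotone non-crossing if, in addition, $h/g$ is non-decreasing on $(0,1]$ whenever $g,h\in\cG$ and $h\le g$.
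\end{definition}

\subsection{Problem Formulation}

A \emph{menu} is a finite or infinite set $M$ of lotteries containing the null lottery. It comes with a measurable rule that selects a utility-maximizing lottery for each value and each attitude under consideration. The selected lotteries are therefore individually rational (IR) and incentive compatible (IC). We write $x_g(v)$, $\pi_g(v)$ and $U_g(v)$ for the allocation probability, expected payment and utility of type $(v,g)$. Our upper bounds on revenue hold for every selection rule. In the menus that we construct, ties are resolved toward the higher expected payment.

A \emph{mechanism} $\mu$ is a random menu, whose realization the buyer sees before he chooses. Randomization that he does not see can be included in the lotteries. Let $\Rev_g(\mu)$ be the expectation of $\pi_g(v)$ over the value and the menu, and let $\OPT_g=\sup_M\Rev_g(M)$.

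\begin{problem}\label{prob}
Determine the price of hidden risk attitudes
\[
\rho(\cG,F)=\inf_\mu\ \sup_{g\in\cG}\ \frac{\OPT_g}{\Rev_g(\mu)} .
\]
\end{problem}

The mechanism may depend on both $F$ and $\cG$. For lower bounds we use the usual averaging principle: if $g_1,\dots,g_J\in\cG$, then
\begin{equation}\label{eq:avg}
\sum_{j=1}^J\frac{\Rev_{g_j}(M)}{\OPT_{g_j}}\le C\ \text{ for every menu }M
\quad\Longrightarrow\quad \rho(\cG,F)\ge \frac JC .
\end{equation}
Indeed, the hypothesis extends to random menus by taking expectations.

\section{Layer Decomposition of IR and IC Menus}\label{sec:layers}

We begin with three estimates for a single lottery.

\begin{lemma}\label{lem:one}
Let $g\in\cD$ and $0\le v\le w$, and let $\ell$ be a lottery with $x=x(\ell)$ and $\pi=\pi(\ell)$.
\begin{enumerate}
\item $U_g(w,\ell)\ge U_g(v,\ell)+(w-v)g(x)$.
\item $U_g(v,\ell)\le vx-\pi$, and $U_g(v,\ell)\le g(x)(v-\pi/x)$ if $x>0$. In particular, $U_g(v,\ell)\le vg(x)$.
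\item If the left derivative of $g$ at $1$ is at most $S$, then $U_g(w,\ell)\ge wg(x)-S\pi$.
\end{enumerate}
\end{lemma}

\noindent By the second estimate and IR, $\pi_g(v)\le v\,x_g(v)$. Hence $R\le\OPT_g\le\E[v]$.

A \emph{layer} is an increase of the allocation probability from $a$ to $b$. Its \emph{yield} is
\[
\lambda_g(a,b)=b\left(1-\frac{g(a)}{g(b)}\right)\ \text{ if } a<b,\qquad \lambda_g(a,b)=0\ \text{ otherwise}.
\]
The yield is the expected payment, per unit of value, that a buyer would accept in order to replace a free lottery of probability $a$ by a binary lottery of probability $b$. It is continuous in $(a,b)$ and non-decreasing in $b$. Since $g(x)/x$ is non-decreasing, for $a<b$ we have
\begin{equation}\label{eq:yield}
b-a\ \le\ \lambda_g(a,b)\ \le\ \min\Big\{b,\ \ln\frac{g(b)}{g(a)}\Big\},
\end{equation}
with equality on the left if $g$ is linear on $[0,b]$. The next result bounds every payment by a sum of yields. It does not require $x_g(v)$ to be monotone in $v$.

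\begin{proposition}\label{prop:upper}
Fix a menu and $g\in\cD$. Let $V_0,\dots,V_N$ be nonempty subsets of $[1,H]$, each lying strictly below the next. Put $\hat x_{-1}=0$ and $\hat x_k=\sup\{x_g(v):v\in V_0\cup\dots\cup V_k\}$. Then
\[
\pi_g(v)\le\sum_{j=0}^k(\sup V_j)\,\lambda_g(\hat x_{j-1},\hat x_j)\qquad\text{for all }v\in V_k .
\]
\end{proposition}

Throughout, let $n=\lfloor\ln H\rfloor$ and $r_k=e^k\Fb(e^k)$. We call $[e^k,e^{k+1})\cap[1,H]$ the $k$th \emph{scale}, for $k=0,\dots,n$. Applied to the scales, Proposition \ref{prop:upper} gives
\begin{equation}\label{eq:layer}
\Rev_g(M)\le e\sum_{k=0}^n r_k\,\lambda_g(\hat x_{k-1},\hat x_k).
\end{equation}

Conversely, any stack of layers can be sold. The same menu works for more risk-averse buyers, by the monotonicity argument of \citet{CGMP}.

\begin{proposition}\label{prop:lower}
Let $g\in\cD$, $0=z_{-1}<z_0<\dots<z_N$, and $0=x_{-1}\le x_0\le\dots\le x_N\le1$. There is a finite menu $M$ of binary lotteries such that
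\[
\Rev_h(M)\ge\sum_{k=0}^N(z_k-z_{k-1})\,\Fb(z_k)\,\lambda_g(x_{k-1},x_k)
\]
for every $h\in\cD$ with $h/g$ non-decreasing, including $h=g$.
\end{proposition}

\section{Solution and Properties of Risk-Robust Menus}\label{sec:dual}

\subsection{Revenue with a Known Risk Attitude}

The two propositions determine the benchmark in Problem \ref{prob} up to a constant. Define
\[
\Lambda(g)=\max\Big\{\sum_{k=0}^n r_k\,\lambda_g(x_{k-1},x_k)\ :\ 0=x_{-1}\le x_0\le\dots\le x_n\le1\Big\}.
\]

\begin{corollary}\label{cor:opt}
For all $F$ and all $g\in\cD$, we have $\Lambda(g)/2\le\OPT_g\le e\,\Lambda(g)$.
\end{corollary}

\noindent This follows from \eqref{eq:layer} and from Proposition \ref{prop:lower} with $z_k=e^k$. For a risk-neutral buyer the yields add up to at most one, so a single scale suffices. A risk-averse buyer can be charged at many scales, provided the layers are placed where $\ln g$ is steep.

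\subsection{Revenue with Hidden Risk Attitudes}

Our first main result shows that the guarantee of \citet{CGMP} has the optimal order.

\begin{theorem}\label{thm:monotone}
Let $H\ge e^4$.
\begin{enumerate}
\item There are a regular distribution $F$ on $[1,H]$ and a finite monotone non-crossing family $\cG$ with
\[
\rho(\cG,F)\ge\frac{\ln\ln H}{1000}.
\]
\item For every $F$ and every monotone non-crossing $\cG$, we have $\rho(\cG,F)\le4e\big(1+\log_2(1+\ln H)\big)$.
\end{enumerate}
\end{theorem}

\noindent The second part is Theorem 3 in the arXiv version of \citet{CGMP}, with an explicit constant. We include their argument so that both bounds are proved under the same conventions.

The first part comes from a conflict between two orders. In our family, the $j$th distortion supports about $2^j$ profitable layers, located near a probability $a_j$ that decreases with $j$. To serve attitude $i$ well, the seller must offer a probability near $a_i$ at a price within the first $2^i$ or so scales. A buyer with attitude $j>i$ and a larger value can take that offer. This removes the layers near $a_j<a_i$ that were meant for him. As a result, the fractions of the optimal revenue that one menu earns from the different attitudes have a bounded sum.

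Without the monotone ratio condition, the price is exponentially larger, and we can identify its leading constant.

\begin{theorem}\label{thm:all}
Let $\rho_{\rm nc}(F)$ be the supremum of $\rho(\cG,F)$ over finite non-crossing families $\cG$.
\begin{enumerate}
\item For every $F$,
\[
\frac{\E[v]}{2R}\ \le\ \rho_{\rm nc}(F)\ \le\ \rho(\cD,F)\ \le\ \frac{\E[v]}{R}.
\]
\item As $H\to\infty$, both $\sup_F\rho_{\rm nc}(F)$ and $\sup_F\rho(\cD,F)$ equal $(\frac12+o(1))\ln H$.
\end{enumerate}
\end{theorem}

\noindent Thus, when the distortion is unrestricted, the guarantee of a posted price is within a factor of two of the best possible one, for every value distribution. In the worst case, lotteries recover this factor of two.

\subsection{A Special Case: Power Distortions}

The families in the two lower bounds above are built for the purpose. One might hope for a constant factor for a standard family such as $\mathcal P=\{x\mapsto x^K:K\ge1\}$, which is monotone non-crossing. The price for this family is smaller than $\log\log H$, but it is still unbounded.

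\begin{theorem}\label{thm:power}
As $H\to\infty$,
\[
\sup_F\rho(\mathcal P,F)=\Theta\left(\frac{\ln\ln H}{\ln\ln\ln H}\right).
\]
\end{theorem}

\noindent The upper bound screens the risk attitude as well as the value. Each allocation probability is offered at several prices, and the cheaper versions carry a non-refundable entry fee. The fee is negligible for the buyer for whom that version is intended. It is prohibitive for a buyer whose exponent is a few times larger.

\section{The Case of Expected Utility}\label{sec:eu}

Let $\mathcal U$ be the set of concave, strictly increasing functions $u:\mathbb R\to\mathbb R$ with $u(0)=0$. A buyer with attitude $u$ evaluates a lottery by $U_u(v,\ell)=\E[u(vX-P)]$. The remaining definitions of Section \ref{sec:market} are unchanged. Jensen's inequality and IR again give $\pi_u(v)\le v\,x_u(v)$.

Here we slice the payment by marginal utility. Let $u'$ denote the left derivative. For $\delta\in(0,1]$, put
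\[
s_\delta(v)=\sup\big\{s\in[0,v]:u'(v-s)<\delta\,u(v)/v\big\},\qquad \sup\emptyset=0 .
\]
The first $s_\delta(v)$ units of payment are cheap in terms of utility. In particular, $s_\delta(v)=0$ if the elasticity $vu'(v)/u(v)$ is at least $\delta$. The next result shows that all remaining layers of the payment together earn $O(R/\delta)$.

\begin{proposition}\label{prop:eu}
Fix a menu, $u\in\mathcal U$ and $\delta\in(0,1]$. Let $I$ be a union of consecutive scales with smallest element $c$, and let $\bar x=\sup_{v\in I}x_u(v)$. Then
\[
\E\big[\pi_u(v)\mathbf 1_{v\in I}\big]\le\E\big[s_\delta(v)\mathbf 1_{v\in I}\big]+eR+\frac{16eR}{\delta}\left(\bar x-\frac{U_u(c)}{u(c)}\right).
\]
\end{proposition}

For $\delta=n^{-1/2}$, one fixed menu collects a fraction of order $n^{-1/2}$ of the cheap layers, whatever $u$ is. Mixing this menu with a posted price is optimal up to a constant.

\begin{theorem}\label{thm:eu}
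As $H\to\infty$, we have $\sup_F\rho(\mathcal U,F)=\Theta(\sqrt{\ln H})$. The lower bound holds for the equal-revenue distribution.
\end{theorem}

\begin{remark}
In all four lower bounds, the benchmark revenue is earned with binary lotteries. The lower bounds therefore persist if both sellers are restricted to binary lotteries, or to mechanisms that are individually rational ex post.
\end{remark}

\section{Conclusion}\label{sec:conc}

A seller who does not know the buyer's risk attitude cannot in general secure a constant fraction of the revenue that this knowledge would bring. We found the order of the loss for monotone non-crossing distortions, for power distortions and for concave utilities, and its exact asymptotics for general distortions. The comparison shows which prior information is useful. Knowing that attitudes are ordered pointwise gives no asymptotic improvement in the worst case, whereas a monotone ratio reduces the loss from logarithmic to doubly logarithmic.

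The leading constants in Theorems \ref{thm:monotone}, \ref{thm:power} and \ref{thm:eu} remain to be found. Our results concern one buyer who makes a single choice and receives no subsidies. Subsidies are central to the optimal auctions of \citet{GMSZ22}, and recent preprints study surplus extraction from buyers with non-expected utility by multi-stage mechanisms (arXiv:2612.38125 and arXiv:2612.32731). Our bounds do not cover those instruments.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection*{Proof of Lemma \ref{lem:one}:}

Part 1 is superadditivity applied to $wX-P=(vX-P)+(w-v)X$.

For part 2, let $Z=vX-P$. Since $g(s)\le s$, we have $U_g(v,\ell)\le\E[Z]=vx-\pi$. If $x>0$, put $\kappa=g(x)/x\le1$ and bound each layer of \eqref{eq:DU}. For $t\ge0$, the probability $s=\p(Z>t)$ is at most $x$, so $g(s)\le\kappa s$. For $t<0$, we have $g(s)-1\le s-1\le\kappa(s-1)$. Hence $U_g(v,\ell)\le\kappa\E[Z]$.

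For part 3, the inequality $1-g(s)\le S(1-s)$ gives $U_g(0,\ell)\ge-S\pi$. Now apply part 1 with $v=0$. \qed

\subsection*{Proof of Proposition \ref{prop:upper}:}

Write $x_v=x_g(v)$. Put $p_v=v-U_g(v)/g(x_v)$ if $x_v>0$, and $p_v=0$ otherwise. Let $q_v=x_vp_v$. Lemma \ref{lem:one}(2) and IR give
\[
0\le p_v\le v,\qquad \pi_g(v)\le q_v\le vx_v,\qquad U_g(v)=g(x_v)(v-p_v).
\]
We claim that
\begin{equation}\label{eq:step}
q_w\le q_v+w\,\lambda_g(x_v,x_w)\qquad\text{for }v<w .
\end{equation}
This is clear if $x_w=0$. Otherwise, IC and Lemma \ref{lem:one}(1) give $g(x_w)(w-p_w)\ge g(x_v)(w-p_v)$. If $x_w\le x_v$, it follows that $p_w\le p_v$, and so $q_w\le q_v$. If $x_w>x_v$, write $\lambda=\lambda_g(x_v,x_w)$. The same inequality gives
\[
q_w\le x_wp_v+(w-p_v)\lambda=q_v+w\lambda-p_v\big(\lambda-(x_w-x_v)\big),
\]
and \eqref{eq:step} follows from \eqref{eq:yield}.

Let $B_k$ be the sum in the statement. We show by induction that $q_w\le B_k$ on $V_0\cup\dots\cup V_k$. On $V_0$ we have $q_w\le wx_w\le B_0$. For $k\ge1$ and $w\in V_k$, inequality \eqref{eq:step} gives
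\[
q_w\le B_{k-1}+(\sup V_k)\,\lambda_g(x_v,\hat x_k)\qquad\text{for all }v\in V_0\cup\dots\cup V_{k-1}.
\]
Letting $x_v$ tend to $\hat x_{k-1}$ completes the induction. \qed

\subsection*{Proof of Proposition \ref{prop:lower}:}

Write $g_k=g(x_k)$. Set $p_k=0$ if $x_k=0$, and otherwise define $p_k$ by $g_kp_k=\sum_{j\le k}z_j(g_j-g_{j-1})$. Then $p_k\le z_k$ and
\[
x_k(p_k-p_{k-1})=(z_k-p_{k-1})\,\lambda_g(x_{k-1},x_k)\ge(z_k-z_{k-1})\,\lambda_g(x_{k-1},x_k).
\]
In particular, prices and expected payments are non-decreasing in $k$. Offer the lotteries $[x_k,p_k]$ for $-1\le k\le N$.

Let $v\ge z_k$. Since $g_j(v-p_j)=\sum_{i\le j}(v-z_i)(g_i-g_{i-1})$, this quantity is nonnegative and non-decreasing in $j\le k$. The same is true of $h(x_j)(v-p_j)$, because $h/g$ is non-decreasing. So type $(v,h)$ has a best lottery of index at least $k$, and pays at least $x_kp_k$. Therefore
\[
\Rev_h(M)\ge\sum_k(x_kp_k-x_{k-1}p_{k-1})\Fb(z_k)\ge\sum_kx_k(p_k-p_{k-1})\Fb(z_k),
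\]
and the result follows. \qed

\subsection*{Proof of Theorem \ref{thm:monotone}:}

\noindent\textbf{Part 1.} \emph{The instance.} Let $\Fb(v)=1/(v\sqrt{1+\ln v})$ on $[1,H]$, so that $r_k=(k+1)^{-1/2}$. The virtual value is $v/(3+2\ln v)$, which is increasing. Let $m=\lfloor\log_4\ln H\rfloor\ge1$, so that $4^m\le n$. Define
\[
G(x)=\exp(2-2x^{-2m}),\qquad G(0)=0 .
\]
On $(0,1]$ we have $G''/G=16m^2x^{-4m-2}-4m(2m+1)x^{-2m-2}\ge0$. So $G\in\cD$, and $G'(1)=4m$. For $j=m,\dots,2m$, put
\[
a_j=2^{-j/(2m)}\in[\tfrac12,1),\qquad g_j(x)=\max\{G(x),\,xG(a_j)/a_j\}.
\]
Thus $g_j$ is linear on $[0,a_j]$ and equals $G$ on $[a_j,1]$, and $G(a_j)=\exp(2-2^{j+1})$. For $i<j$, the ratio $g_j/g_i$ is a constant multiple of $g_j(x)/x$ on $(0,a_i]$ and equals $1$ on $[a_i,1]$. Hence the family is monotone non-crossing.

\emph{The benchmark.} Choose $x_k$ with $G(x_k)=\exp(k+1-2^j)$ for $0\le k<2^j$, and put $x_k=1$ for larger $k$. Then $x_k\ge a_j\ge\frac12$. Each of the first $2^j$ layers has yield at least $(1-1/e)/2\ge\frac14$ under $g_j$, and has $r_k\ge2^{-j/2}$. By Corollary \ref{cor:opt},
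\begin{equation}\label{eq:bench}
\OPT_{g_j}\ge 2^{j/2}/8 .
\end{equation}

\emph{An arbitrary menu.} Fix $M$. Let $i$ be the smallest index in $\{m,\dots,2m\}$ for which $M$ contains a lottery $\ell$ with
\[
x(\ell)\ge a_i\qquad\text{and}\qquad\pi(\ell)\le\exp(2^i).
\]
If there is none, let $i=2m+1$. We bound the right side of \eqref{eq:layer} for each $g_j$.

Suppose first that $j<i$. A type $v<\exp(2^{i-1})$ pays at most $v$. By the minimality of $i$, he chooses a probability below $a_{i-1}\le a_j$. The layers with $k+1\le2^{i-1}$ therefore lie where $g_j$ is linear, and they contribute at most $1$ to the sum. All other layers have $r_k\le2^{-(i-1)/2}$. By \eqref{eq:yield}, the layers inside $[0,a_j]$ have total yield at most $1$, and those inside $[a_j,1]$ have total yield at most $2^{j+1}-2$. At most one layer straddles $a_j$, and its yield is at most $1$. Hence
\[
\Rev_{g_j}(M)\le e\big(1+2^{j+1}\,2^{-(i-1)/2}\big).
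\]

Suppose next that $j\ge i$, and put $k_0=2^{i+2}$. A type $w\ge e^{k_0}$ can choose $\ell$, and $g_j(x(\ell))\ge G(a_i)$. By parts 2 and 3 of Lemma \ref{lem:one},
\[
g_j\big(x_{g_j}(w)\big)\ \ge\ \frac{U_{g_j}(w)}{w}\ \ge\ \exp(2-2^{i+1})-4m\exp(-3\cdot2^i)\ \ge\ \exp(-2^{i+1}).
\]
The last step uses $4m\le(e^2-1)\exp(2^i)$. By \eqref{eq:yield}, the layers with $k>k_0$, if there are any, have total yield at most $2^{i+1}$. They have $r_k\le2^{-i/2}/2$, so they contribute at most $2^{i/2}$. The other layers contribute at most $\sum_{k\le k_0}(k+1)^{-1/2}\le2\sqrt{k_0+1}\le5\cdot2^{i/2}$. Hence
\[
\Rev_{g_j}(M)\le6e\,2^{i/2}.
\]

Combining the two cases,
\[
\sum_{j=m}^{2m}2^{-j/2}\Rev_{g_j}(M)\le e\sum_{j<i}\big(2^{-j/2}+2\cdot2^{-(i-1-j)/2}\big)+6e\sum_{j\ge i}2^{-(j-i)/2}\le\frac{9e}{1-2^{-1/2}}<84 .
\]
By \eqref{eq:bench} and \eqref{eq:avg}, we get $\rho(\cG,F)\ge(m+1)/672\ge(\ln\ln H)/1000$.

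\medskip
\noindent\textbf{Part 2.} Let $r^*=\max_kr_k$. Then $r^*\le\Lambda(g)\le(n+1)r^*$ for every $g$. Partition $\cG$ into the groups $\cG_s=\{g\in\cG:2^s\le\Lambda(g)/r^*<2^{s+1}\}$. At most $1+\log_2(n+1)$ of them are nonempty.

Fix a nonempty group. It is totally ordered, so it contains a non-decreasing sequence $(g_t)$ that eventually dominates each of its members. (Take a constant sequence if there is a largest member. Otherwise let $\int g_t$ increase to its supremum.) The limit $g^*$ is convex and satisfies $g_1(x)\le g^*(x)\le x$, so it is a distortion. Moreover, $h/g^*$ is non-decreasing for every $h\in\cG_s$.

By Dini's theorem, $g_t\to g^*$ uniformly. Then $\lambda_{g_t}\to\lambda_{g^*}$ uniformly, since a yield is at most $b$ and $g_t(b)\ge g_1(b)>0$ for $b>0$. Hence $\Lambda(g^*)\ge2^sr^*$. Proposition \ref{prop:lower}, applied to $g^*$ with $z_k=e^k$, gives one menu that earns at least $2^sr^*/2\ge\OPT_h/(4e)$ from every $h\in\cG_s$. The seller draws one of these menus uniformly at random. \qed

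\subsection*{Proof of Theorem \ref{thm:all}:}

\noindent\textbf{Part 1.} A posted price earns $R$ under every distortion, which gives the last inequality. It remains to prove the first.

Fix $\eta\in(0,\frac12)$. Let $z_k=(1+\eta)^k$ for $k\ge0$, and choose $N$ with $z_N\le H<z_{N+1}$. Call $[z_k,z_{k+1})$ the $k$th cell. Take $J\ge(N+1)/\eta$ and define
\[
g_j(x)=\max\{\eta^{N+1}x,\ 1-(1-x)\eta^{-j}\},\qquad j=1,\dots,J .
\]
These distortions decrease pointwise in $j$. Each has one kink, at a point $a_j\ge1-\eta^j$.

Choose $x_k$ with $g_j(x_k)=\eta^{N-k}$ for $0\le k\le N$. These points lie above the kink, so every layer has yield at least $(1-\eta)^2$. Proposition \ref{prop:lower} gives
\[
\OPT_{g_j}\ge(1-\eta)^2\,\E\big[\max\{z_k:z_k\le v\}\big]\ge(1-\eta)^3\,\E[v].
\]

Now fix a menu. Call $v$ \emph{high for $j$} if $x_{g_j}(v)>a_j$, and \emph{low for $j$} otherwise. Apply Proposition \ref{prop:upper} to the low types of each cell, omitting empty sets. Since $g_j$ is linear on $[0,a_j]$, the total yield is at most $1$. So the low types contribute at most $(1+\eta)R$ to $\Rev_{g_j}$.

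If $j$ has high types, let $\kappa(j)$ be the first cell containing one. Call $j$ \emph{exceptional} if it is the largest index with that value of $\kappa$. At most $N+1$ indices are exceptional.

Suppose that $j$ has high types and is not exceptional, and write $\kappa=\kappa(j)$. Then some $v<z_{\kappa+1}$ is high for some $j'>j$. The lottery $\ell$ chosen by type $(v,g_{j'})$ satisfies $U_{g_j}(v,\ell)\ge U_{g_{j'}}(v,\ell)\ge0$. It also has $x(\ell)\ge1-\eta^{j+1}$, so $g_j(x(\ell))\ge1-\eta$. For $w\ge v$, Lemma \ref{lem:one} gives $U_{g_j}(w)\ge(1-\eta)(w-v)$, and hence
\[
\pi_{g_j}(w)\le w-U_{g_j}(w)\le v+\eta H .
\]
The bound $\pi_{g_j}(w)\le v+\eta H$ is trivial for $w<v$. All high types for $j$ are at least $z_\kappa$, so they contribute at most $z_{\kappa+1}\Fb(z_\kappa)+\eta H\le(1+\eta)R+\eta H$.

An exceptional index has revenue at most $H$. The average of $\Rev_{g_j}$ over $j$ is therefore at most $2(1+\eta)R+2\eta H$. By \eqref{eq:avg},
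\[
\rho_{\rm nc}(F)\ge\frac{(1-\eta)^3\,\E[v]}{2(1+\eta)R+2\eta H}.
\]
Let $\eta\to0$.

\medskip
\noindent\textbf{Part 2.} Part 1 and the equal-revenue distribution give the lower bound $(1+\ln H)/2$. For the upper bound, we may assume that
\begin{equation}\label{eq:smallR}
R<2\,\E[v]/\ln H,
\end{equation}
since otherwise a posted price achieves the factor $(\ln H)/2$.

Fix $\eta\in(0,\frac12)$ and a multiple $m$ of $4$ with $m\ge55/\eta$. Put $B=m/\eta$ and $D=\ln H+(m+1)\ln B$. Draw $\tau$ uniformly from $[\ln H-D,\ln H]$, and offer the lotteries $[k/m,p_k]$ with $p_k=e^\tau B^k$, for $k=1,\dots,m$. Given $g\in\cD$, write
\[
g_k=g(k/m),\qquad\theta_k=1-\frac{g_{k-1}}{g_k}\in\Big[\frac1k,1\Big],\qquad\Gamma=\sum_{k=1}^m\frac km\,\theta_k\ge1 .
\]

Fix $v$ and consider the event $\eta\theta_kv\le p_k<\theta_kv$. On this event $g_k(v-p_k)>g_{k-1}v$, so the buyer chooses an index of at least $k$ and pays at least $(k/m)p_k$. These events are disjoint for different $k$, because on the $k$th one $Bp_k\ge v$. Each corresponds to an interval inside the range of $\tau$, over which $p_k$ integrates to $(1-\eta)\theta_kv$. Consequently,
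\begin{equation}\label{eq:Gamma}
\Rev_g\ge(1-\eta)\,\Gamma\,\E[v]/D .
\end{equation}

Suppose first that $g(\frac14)\ge\eta^m$. In any menu, the types with $x_g(v)\le\frac14$ pay at most $v/4$. Apply Proposition \ref{prop:upper} to the remaining types of each scale. By \eqref{eq:yield}, their total yield is at most $C=1+m\ln(1/\eta)$. So $\OPT_g\le\E[v]/4+eCR$. By \eqref{eq:smallR} and \eqref{eq:Gamma},
\[
\frac{\OPT_g}{\Rev_g}\le\frac{D}{1-\eta}\left(\frac14+\frac{2eC}{\ln H}\right).
\]

Suppose instead that $g(\frac14)<\eta^m$. Then $\theta_k\ge1-\eta$ for some $k>m/4$. For $j\ge k$, convexity gives
\[
g_j\le g_k+(j-k)(g_j-g_{j-1})\le\Big(\frac1{1-\eta}+j-k\Big)(g_j-g_{j-1}),
\]
so $\theta_j\ge(1-\eta)/(j-k+1)$. Put $d=m-k+1$. Using $\theta_j\ge1/j$ for $j<k$, we obtain
\[
\Gamma\ge(1-\eta)\Big(1+\frac{k-1}{m}\sum_{s=1}^d\frac1s\Big).
\]
If $d\ge55$, the harmonic sum is at least $4$, and $(k-1)/m\ge\frac14$. If $d<55$, then $(k-1)/m\ge1-\eta$. In both cases $\Gamma\ge(1-\eta)(2-\eta)$. Since $\OPT_g\le\E[v]$, inequality \eqref{eq:Gamma} gives
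\[
\frac{\OPT_g}{\Rev_g}\le\frac{D}{(1-\eta)^2(2-\eta)} .
\]
Both bounds are uniform in $F$ and $g$. Divide by $\ln H$, let $H\to\infty$, and then let $\eta\to0$. \qed

\subsection*{Proof of Theorem \ref{thm:power}:}

We use the subscript $K$ for the distortion $x^K$. Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
\lambda_K(a,b)\le\min\{1,K(b-a)\}\qquad\text{for }a\le b .
\end{equation}

\noindent\textbf{Lower bound.} Let $L=\lfloor\frac13\log_2\ln H\rfloor$, and assume $L\ge8$. Put
\[
N=2^L,\qquad B=N^{N+1},\qquad\gamma=1/\ln L\le\tfrac12,\qquad\beta=1-\gamma .
\]
Let $F$ be supported on the points $v_k=B^{k-1}\le H$, for $k=1,\dots,N$, with $\Fb(v_k)=k^{-\gamma}/v_k$. We consider the exponents $K=2^j$ for $j=0,\dots,L$.

Apply Proposition \ref{prop:lower} to the points $v_1,\dots,v_K$ with probabilities $\frac12+\frac k{2K}$. Each yield is at least $\frac12(1-e^{-1/2})\ge\frac16$. Hence
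\[
\OPT_K\ge\frac1{12}\sum_{k\le K}k^{-\gamma}\ge\frac{K^\beta}{12}.
\]

Fix a menu $M$. Let $\xi_k=\sup\{x(\ell):\ell\in M,\ \pi(\ell)\le v_k\}$, and put $\xi_0=\xi_{-1}=0$. If $k\ge2$ and $\pi(\ell)\le v_{k-1}$, then parts 2 and 3 of Lemma \ref{lem:one} give
\[
x(\ell)^K\le x_K(v_k)^K+K/B\le x_K(v_k)^K+N^{-K}\le\big(x_K(v_k)+1/N\big)^K .
\]
It follows that $\xi_{k-1}-1/N\le x_K(v_k)\le\xi_k$ for all $k$. Put $b_k=\xi_k-\xi_{k-2}+1/N$. These numbers do not depend on $K$, and $\sum_kb_k\le3$. Proposition \ref{prop:upper}, applied to the sets $\{v_k\}$, and \eqref{eq:bern} give
\[
\Rev_K(M)\le\sum_{k=1}^Nk^{-\gamma}\min\{1,Kb_k\}.
\]
For $b>0$, splitting the following sum at $2^j=1/b$ gives
\[
\sum_{j\ge0}2^{-j\beta}\min\{1,2^jb\}\le\frac{b^\beta}{1-2^{-\gamma}}+\frac{b^\beta}{1-2^{-\beta}}\le\frac{4b^\beta}{\gamma}.
\]
By H\"older's inequality, $\sum_kk^{-\gamma}b_k^\beta\le(\sum_k1/k)^\gamma(\sum_kb_k)^\beta\le3L^\gamma=3e$. So the ratios $\Rev_K(M)/\OPT_K$ add up to at most $144e\ln L$. By \eqref{eq:avg}, $\rho(\mathcal P,F)\ge L/(144e\ln L)$.

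\medskip
\noindent\textbf{Upper bound.} Let $A=\sum_{s=1}^{n+1}1/s=\ln\ln H+O(1)$. Assume that $H$ is so large that $A>4$ and $e2^{-\sqrt A}<1/(64A)$. With probability $\frac12$ the seller posts the best price. By \eqref{eq:bern} and Corollary \ref{cor:opt}, $\OPT_K\le eKR$. This gives the factor $2e\sqrt A$ when $K<\sqrt A$. With probability $\frac12$ she offers the menu $M$ constructed below, which handles all $K\ge\sqrt A$.

Let $\omega_k=e^k\,\p(e^k\le v<e^{k+1})$. Rank the scales by decreasing $\omega_k$, and let $\sigma(k)\in\{1,\dots,n+1\}$ be the rank of scale $k$. Define
\[
b_k=\frac1{8A}\sum_{j\le k}\frac{e^{j-k}}{\sigma(j)},\qquad x_k=\frac14+\sum_{j\le k}b_j\le\frac12 .
\]
Choose an integer $I$ with $2^Ib_k\ge1$ for all $k$. For $0\le k\le n$ and $0\le i\le I$, the menu contains a lottery $(k,i)$ with allocation probability $x_k$ and payment $p_{k,i}X+f_{k,i}$, where
\[
p_{k,i}=\tfrac14e^k\min\{1,2^ib_k\},\qquad f_{k,i}=e^{k+1}x_k^{\,2^{i+2}}\ \text{ for }i<I,\qquad f_{k,I}=0 .
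\]
Since $e^kb_k$ is non-decreasing, $p_{k,i}$ is non-decreasing in both indices.

Fix $K\ge\sqrt A$. Put $K'=\min\{\lceil K\rceil,n+1\}\ge\sqrt A$, and let $S$ be the sum of the $K'$ largest $\omega_k$. By \eqref{eq:bern}, $\Lambda(x^K)$ is at most the sum of the $K'$ largest $r_k$. Since $r_k=\sum_{d\ge0}e^{-d}\omega_{k+d}$, it follows that $\OPT_K\le2eS$.

Let $v$ lie in a scale $k$ with $\sigma(k)\le K'$. Put $i=\min\{I,\lfloor\log_2K\rfloor\}$ and $t=\min\{1,2^ib_k\}$. Then
\[
t\ge\min\Big\{1,\frac{Kb_k}2\Big\}\ge\min\Big\{1,\frac{K'}{32A\sigma(k)}\Big\}\ge\frac1{32A}.
\]
If $i<I$, then $2^{i+2}>2K$. So in all cases $f_{k,i}\le e2^{-K}vx_k^K<\frac t2vx_k^K$. Also $p_{k,i}\le\frac t4v$. Lottery $(k,i)$ therefore gives utility greater than $vx_k^K(1-\frac34t)>0$.

Any lottery $(k',i')$ with $k'<k$ gives at most
\[
vx_k^K(1-b_k/x_k)^K\le vx_k^Ke^{-2t}\le vx_k^K(1-\tfrac34t).
\]
Any lottery with $k'\ge k$ and $i'\le i-2$ gives negative utility, because its fee is at least $e^{k'+1}x_{k'}^K>vx_{k'}^K$. The buyer thus chooses $k'\ge k$ and $i'\ge i-1$. He pays at least $\frac14\cdot\frac12p_{k,i}=e^kt/32$ in expectation.

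Let $\omega_{(s)}$ be the $s$th largest $\omega_k$. Chebyshev's inequality for two non-increasing sequences gives
\[
\Rev_K(M)\ge\frac1{32}\sum_{s=1}^{K'}\omega_{(s)}\min\Big\{1,\frac{K'}{32As}\Big\}\ge\frac{S}{32K'}\sum_{K'/\sqrt A\le s\le K'}\frac{K'}{32As}\ge\frac{S\ln(\sqrt A/2)}{1024\,A}.
\]
Hence $\rho(\mathcal P,F)=O(A/\ln A)$, uniformly in $F$. \qed

\subsection*{Proof of Proposition \ref{prop:eu}:}

Rescale $u$ so that $u'(0)=1$. Then $u(v)\le v$. For a lottery $\ell=(X,P)$ and $v>0$, define
\[
T(v,\ell)=x(\ell)u(v)-U_u(v,\ell)=\E\int_0^Pu'(vX-s)\dd s .
\]
This is nonnegative and non-increasing in $v$. Let $\ell_v=(X,P)$ be the choice of type $v$. Its payment splits into three layers:
\[
\pi_u(v)\le s_\delta(v)+a(v)+\phi(v),
\]
where $a(v)=\E\big[X(\min\{P,v\}-s_\delta(v))_+\big]$ and $\phi(v)=\E[(P-vX)_+]$.

\emph{The top layer.} Write $T_v=T(v,\ell_v)$ and $x_v=x_u(v)$. Since $u'\ge1$ on $(-\infty,0]$, we have $\phi(v)\le T_v$. IR gives $T_v\le vx_v$. For $v<w$, IC gives $x_wu(w)-T_w\ge x_vu(w)-T_v$, and so $T_w\le T_v+w(x_w-x_v)_+$. This is \eqref{eq:step} for the identity distortion. The induction following \eqref{eq:step} shows that $T_v\le\sum_{j\le k}e^{j+1}(\hat x_j-\hat x_{j-1})$ on the $k$th scale. So $\phi$ contributes at most $eR$ in expectation.

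\emph{The middle layer.} For all $w>0$, define
\[
W(w)=\sup_{v\in I}\frac{U_u(w,\ell_v)}{u(w)}=\sup_{v\in I}\Big(x_v-\frac{T(w,\ell_v)}{u(w)}\Big).
\]
The function $W$ is non-decreasing and bounded by $\bar x$. On $I$ it equals $U_u(w)/u(w)$. For integers $k\ge\ln c$, put
\[
D_k=\max\Big\{\frac{\delta}{e^{k+1}},\ \frac{u'(e^{k+1})}{u(e^{k+1})}\Big\}.
\]
This sequence is positive and non-increasing, and $D_k\le e^{-k-1}$.

Let $v\in I$ lie in scale $k$, let $j\ge k$, and put $w=e^{j+2}$. Then
\begin{equation}\label{eq:gain}
W(w)-W(v)\ge\E\int_0^P\Big(\frac{u'(vX-s)}{u(v)}-\frac{u'(wX-s)}{u(w)}\Big)\dd s\ge a(v)(D_k-D_j).
\end{equation}
To see the second inequality, note that the integrand is always nonnegative. When $X=1$ and $s_\delta(v)<s<v$, its first term is at least $D_k$. Its second term is then at most $D_j$, because $w-s\ge e^{j+1}$.

Split the integers $k\ge\ln c$ into maximal runs on which $\lfloor\log_2D_k\rfloor$ is constant. Let $k_1<k_2<\cdots$ be their first elements, and put $\Delta_i=W(e^{k_{i+4}})-W(e^{k_i})$. If $k$ is in run $i$ and $j=k_{i+2}$, then $D_k-D_j\ge D_k/2\ge D_{k_i}/4$, and $j+2\le k_{i+4}$. By \eqref{eq:gain},
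\[
a(v)\le4\Delta_i/D_{k_i}\le4\Delta_ie^{k_i+1}/\delta .
\]
The types whose scale is in run $i$ have probability at most $Re^{-k_i}$. Finally, $\sum_i\Delta_i\le4(\bar x-W(c))$. So $a$ contributes at most $16eR(\bar x-W(c))/\delta$. \qed

\subsection*{Proof of Theorem \ref{thm:eu}:}

\noindent\textbf{Upper bound.} Assume $n\ge1$ and let $\delta=n^{-1/2}$. Proposition \ref{prop:eu} with $I=[1,H]$ gives
\[
\OPT_u\le\E[s_\delta(v)]+17e\sqrt n\,R .
\]
Consider the menu of lotteries $[x_k,p_k]$ with $x_k=(n+k)/(2n)$ and $p_k=e^k/2$, for $k=0,\dots,n$. Every type buys, since $p_0<1$. Fix $v$ and put $y=s_\delta(v)/(3\sqrt n)$. If $k\ge1$ and $p_k\le y$, then
\[
1-\frac{u(v-p_k)}{u(v)}\le\frac{\delta p_k}{v}\le\frac1{3n}<1-\frac{x_{k-1}}{x_k}.
\]
So the buyer strictly prefers lottery $k$ to all earlier ones. Consecutive prices differ by the factor $e$, and $p_n\ge y/e$. Hence the chosen price is at least $y/e$, and the menu earns at least $\E[s_\delta(v)]/(6e\sqrt n)$. Offering this menu or the best posted price, each with probability $\frac12$, gives $\rho(\mathcal U,F)\le34e\sqrt n$.

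\medskip
\noindent\textbf{Lower bound.} Let $F$ be the equal-revenue distribution, and let $m=\lfloor\sqrt{(\ln H)/3}\rfloor\ge2$. Define the concave function
\[
\psi(z)=\begin{cases}z,&z\le1,\\ 1+(\ln z)/m,&1\le z\le e^m,\\ 2+(ze^{-m}-1)/m,&z\ge e^m.\end{cases}
\]
Put $c_j=e^{3m(j-1)}$ for $j\ge1$, and let $u_j(z)=c_j\psi(z/c_j)$ for $j=1,\dots,m$.

For the benchmark, offer the lotteries $[e^{k/m-1},c_je^k/2]$ for $k=1,\dots,m-1$. If $c_je^k\le v<c_je^{k+1}$, then
\[
\frac{u_j(v-c_je^k/2)}{u_j(v)}\ge\frac{u_j(v/2)}{u_j(v)}\ge\frac1{1+(\ln2)/m}>e^{-1/m}.
\]
Such a type chooses an index of at least $k$ and pays at least $c_je^k/(2e)$. These types have probability $(1-1/e)/(c_je^k)$. Summing over $k$ gives $\OPT_{u_j}\ge(m-1)/9$.

Now fix a menu $M$, and let $W_0(v)=\sup_{\ell\in M}\big(x(\ell)-\pi(\ell)/v\big)\in[0,1]$. Since $u_j$ is linear up to $c_j$, we have $U_{u_j}(c_j)/u_j(c_j)=W_0(c_j)$. The elasticity of $u_j$ is at least $1/(2m)$ on $I_j=[c_j,c_je^{2m})$, and at least $\frac12$ on the rest of $[1,H]$. Apply Proposition \ref{prop:eu} on $I_j$ with $\delta=1/(2m)$, and on each side of $I_j$ with $\delta=\frac12$. With $\bar x_j=\sup_{v\in I_j}x_{u_j}(v)$, this gives
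\[
\Rev_{u_j}(M)\le67e+32em\big(\bar x_j-W_0(c_j)\big).
\]
Every lottery chosen on $I_j$ has expected payment at most $c_je^{2m}$. Hence $W_0(c_{j+1})\ge\bar x_j-e^{-m}$. Telescoping gives
\[
\sum_{j=1}^m\big(\bar x_j-W_0(c_j)\big)\le1+me^{-m}\le2 .
\]
Therefore $\sum_j\Rev_{u_j}(M)\le131em$, and \eqref{eq:avg} yields $\rho(\mathcal U,F)\ge(m-1)/(1179e)$. \qed

\end{document}
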